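\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FSP{\mathcal{P}}
\newcommand\FST{\mathcal{T}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\La\Lambda
\newcommand\wb\overline
\newcommand\wh\widehat
\newcommand\wt\widetilde
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Newton basis for nonsymmetric $BC$-type interpolation}
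\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Disveld, Koornwinder and Stokman on
nonsymmetric $BC_n$-type interpolation Laurent polynomials, for their full range
of parameters. The proof uses no induction: the interpolation matrix is
triangular in an explicit basis of products of linear factors. The symmetric
interpolation theorem follows as a corollary. The same basis gives a product
formula for the interpolation determinant.
\end{abstract}

\section{Introduction}

The purpose of this paper is to solve the nonsymmetric $BC_n$-type interpolation
problem of \cite{DKS} in the way that Newton's problem in one variable is
solved. We order the interpolation points, and for each point we write down a
product of linear factors that vanishes at all earlier points but not at the
point itself.

\subsection{Background: symmetric and nonsymmetric interpolation}

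Let $\La_n^+$ be the set of partitions with at most $n$ parts, and put
$|\al|:=\sum_i|\al_i|$ for $\al\in\ZZ^n$. Given $q\in\CC^*$ and
$\tau\in(\CC^*)^n$, attach to $\mu\in\La_n^+$ the points
\[
\Upsilon(\mu):=\bigl(q^{\mu_i}\tau_i\bigr)_{i=1}^n,\qquad
\Upsilon^+(\mu):=\bigl(q^{\mu_i}\tau_i+q^{-\mu_i}\tau_i^{-1}\bigr)_{i=1}^n.
\]
For $\la\in\La_n^+$, the symmetric interpolation problem asks for a symmetric
polynomial $I_\la^+(y)$ in $y=(y_1,\ldots,y_n)$, of total degree at most
$|\la|$, with
\begin{equation}\label{eq:I}
I_\la^+(\Upsilon^+(\mu))=\de_{\la,\mu}\qquad(\mu\in\La_n^+,\ |\mu|\le|\la|).
\end{equation}
Okounkov \cite{O98b} solved such problems for general grids of points. The
choice $\tau_i=st^{n-i}$ gives his $BC_n$-type interpolation Macdonald
polynomials \cite{O98a}.

Nonsymmetric interpolation polynomials of type $A$ are due to Knop \cite{Kn97}
and Sahi \cite{S96}. Knop's existence proof \cite[Thm.~2.2]{Kn97} is a short
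induction, based on a cyclic shift of compositions that lowers the weight by
one. For type $BC$, Disveld, Koornwinder and Stokman \cite{DKS} posed the
nonsymmetric problem for Laurent polynomials in $x=(x_1,\ldots,x_n)$, with
$y_i=x_i+x_i^{-1}$, and solved it by a considerably longer induction. Theirs is
the only proof of this result that we know of.

\subsection{The interpolation theorem and its Newton basis}

The group $W_n$ of signed permutations acts on $\ZZ^n$. It also acts on
$(\CC^*)^n$, with inversions in place of sign changes, and we write that action
in bold. For $\be\in\ZZ^n$ let $\be^+$ be the partition in $W_n\be$, let
$w_\be$ be the shortest element of $W_n$ taking $\be^+$ to $\be$, and put
\[
\wb\be:=\bm{w_\be}\Upsilon(\be^+).
\]
A Laurent polynomial has \emph{degree at most $d$} if it is a linear
combination of monomials $x^\al$ with $|\al|\le d$. The parameter domain is
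\begin{equation}\label{eq:T}
\FST_n:=\bigl\{\tau\in(\CC^*)^n\bigm|
\tau_k\tau_l\notin q^{\ZZ}\ \ (k\le l),\quad
\tau_k\tau_l^{-1}\notin q^{\ZZ\setminus\{0\}}\ \ (k<l)\bigr\}.
\end{equation}
We prove the main theorem of \cite{DKS}, which reads as follows.

\begin{theoremA}[Disveld, Koornwinder, Stokman]\label{th:main}
Let $q\in\CC^*$ not be a root of unity, and let $\tau\in\FST_n$. For each
$\al\in\ZZ^n$ there is exactly one Laurent polynomial $G_\al(x)$ of degree at
most $|\al|$ with
\[
G_\al(\wb\be)=\de_{\al,\be}\qquad(\be\in\ZZ^n,\ |\be|\le|\al|).
\]
For each $\la\in\La_n^+$ the polynomial $I_\la^+$ exists and is unique, and
\begin{equation}\label{eq:sum}
I_\la^+(y)=\sum_{\al\in W_n\la}G_\al(x)\qquad(y_i=x_i+x_i^{-1}).
\end{equation}
\end{theoremA}

The proof in \cite[Prop.~4.4]{DKS} introduces two families of auxiliary
interpolation problems, indexed by subsets $I$ of $\{1,\ldots,n\}$, each with
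its own system of degree conditions. They are solved by two inductions on $|I|$
inside an induction on the sum of $n$ and the degree. Along the way the
interpolation points are followed through three bijections, which delete a
variable or shift $\tau$. The symmetric problem is solved by a further
induction \cite[Prop.~3.3]{DKS}.

Here all of this is replaced by one formula. Order the integers as
$0\prec-1\prec1\prec-2\prec2\prec\cdots$. Let $z_i(a;\al)$ be the $i$th
coordinate of the interpolation point whose index is $\al$ with $\al_i$ changed
to $a$. We show in Section \ref{sec:3} that the products
\[
N_\al(x)=\prod_{i=1}^n\Bigl(x_i^{-|\al_i|}
\prod_{a\prec\al_i}\bigl(x_i-z_i(a;\al)\bigr)\Bigr)
\]
have a triangular matrix of values $N_\al(\wb\be)$ with nonzero diagonal. Their
degree is bounded by counting factors, one variable at a time. The only
preparation is a formula for the coordinates of $\wb\al$, proved in Section
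\ref{sec:2}. The symmetric statements are deduced in Section \ref{sec:4}.
Section \ref{sec:5}, which is not needed for Theorem \ref{th:main}, uses the
same basis to compute the interpolation determinant and to find all grids for
which the problem is solvable.

Triangular bases made of products of linear factors are a classical tool in
multivariate interpolation, see Gasca and Maeztu \cite{GM} and the survey
\cite{GS}. If all $\tau_i$ are equal, then the points lie on a product grid and
the $N_\al$ are a Laurent version of the usual tensor product Newton basis. In
general the roots in the variable $x_i$ depend on the other entries of $\al$.
Factors of this kind are split off one at a time in the recursions of
\cite{Kn97,DKS}, and these recursions suggested our basis and our ordering. What
is added here is the closed product formula and the direct proof of its
triangularity.

\section{Preliminaries}\label{sec:2}

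Write $[1,n]:=\{1,\ldots,n\}$ and $\La_{n,d}:=\{\al\in\ZZ^n\mid|\al|\le d\}$.
Let $\FSP_{n,d}$ be the span of the $x^\al$ with $\al\in\La_{n,d}$. Put
$\sgn(a):=1$ for $a\ge0$ and $\sgn(a):=-1$ for $a<0$.

Until the end of Section \ref{sec:4}, $q$ and $\tau$ are as in Theorem
\ref{th:main}. Put
\[
\Omega(k,a):=q^a\tau_k^{\sgn(a)}\qquad(k\in[1,n],\ a\in\ZZ).
\]
We use the hypotheses on the parameters only through the property
\begin{equation}\label{eq:sep}
\Omega(k,a)\ne\Omega(l,b)\qquad(k,l\in[1,n],\ a\ne b).
\end{equation}
To see it, suppose that equality holds. If $\sgn(a)\ne\sgn(b)$, then
$\tau_k\tau_l\in q^\ZZ$, contrary to \eqref{eq:T}. Otherwise
$\tau_k\tau_l^{-1}=q^{\pm(a-b)}$, which contradicts \eqref{eq:T} if $k\ne l$
and makes $q$ a root of unity if $k=l$.

Let $e_1,\ldots,e_n$ be the standard orthonormal basis of $\RR^n$. If
$w\in W_n$ and $we_k=\si e_i$ with $\si=\pm1$, then $(wv)_i=\si v_k$ for
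$v\in\RR^n$ and $(\bm wx)_i=x_k^\si$ for $x\in(\CC^*)^n$. The length $\ell(w)$
refers to the root system $C_n$, with simple roots $e_i-e_{i+1}$ and $2e_n$,
and positive roots $e_i\pm e_j$ ($i<j$) and $2e_i$. We need one textbook fact
\cite[\S\S1.6--1.7]{Hum}: if $\ga$ is a simple root with reflection $s_\ga$,
and $w\ga$ is a negative root, then $\ell(ws_\ga)<\ell(w)$.

Fix real numbers $\frac12>\ep_1>\cdots>\ep_n>0$, and define the \emph{height}
of the integer $a$ in position $i$ by
\[
h_i(a):=|a+\ep_i|.
\]
The heights of the successive terms of
\[
0\prec-1\prec1\prec-2\prec2\prec\cdots
\]
lie in the successive intervals $(0,\frac12),(\frac12,1),(1,\frac32),\ldots$.
Thus $a\prec b$ implies $h_i(a)<h_j(b)$ for all $i,j$. Since the $\ep_i$ are
distinct, the number $h_i(a)$ determines both $a$ and $i$.

\begin{definition}\label{def:z}
For $\al\in\ZZ^n$, $i\in[1,n]$ and $a\in\ZZ$ put
\[
r_i(a;\al):=1+\#\{j\ne i\mid h_j(\al_j)>h_i(a)\},\qquad
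z_i(a;\al):=\Omega\bigl(r_i(a;\al),a\bigr).
\]
\end{definition}

The next lemma restates Sahi's description of $w_\al$ \cite[p.~277]{S99}. We
prove it by the standard device of moving $\al$ slightly into an open Weyl
chamber.

\begin{lemma}\label{lem:points}
We have $\wb\al_i=z_i(\al_i;\al)$ for all $\al\in\ZZ^n$ and $i\in[1,n]$.
\end{lemma}

\begin{proof}
Put $w:=w_\al$, $\ep:=(\ep_1,\ldots,\ep_n)$ and $v:=w^{-1}(\al+\ep)$. For a
simple root $\ga$,
\[
\langle v,\ga\rangle=\langle\al^+,\ga\rangle+\langle\ep,w\ga\rangle.
\]
The first term is a nonnegative integer and the second lies in $(-1,1)$. If the
first term is zero, then $s_\ga$ fixes $\al^+$. The minimality of $w$ then
makes $w\ga$ a positive root, so the second term is positive. Hence
$\langle v,\ga\rangle>0$ in all cases, that is, $v_1>\cdots>v_n>0$.

Let $we_k=\si e_i$. Then $\al_i+\ep_i=\si v_k$. So $\si=\sgn(\al_i)$, and
$h_i(\al_i)=v_k$ is the $k$th largest of the heights $h_j(\al_j)$, which means
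that $k=r_i(\al_i;\al)$. Since $\al_i=\si\al_k^+$, we get
$\wb\al_i=(q^{\al_k^+}\tau_k)^\si=\Omega(k,\al_i)$.
\end{proof}

\section{Newton basis and nonsymmetric interpolation theorem}\label{sec:3}

The \emph{list} of $\al\in\ZZ^n$ consists of the heights
$h_1(\al_1),\ldots,h_n(\al_n)$, arranged in increasing order. It determines
$\al$. So we obtain a total order on $\ZZ^n$ by writing $\be<\al$ when the list
of $\be$ lexicographically precedes the list of $\al$.

\begin{definition}\label{def:N}
The \emph{Newton product} of $\al\in\ZZ^n$ is the Laurent polynomial
\[
N_\al(x):=\prod_{i=1}^n\Bigl(x_i^{-|\al_i|}
\prod_{a\prec\al_i}\bigl(x_i-z_i(a;\al)\bigr)\Bigr).
\]
\end{definition}

\begin{proposition}\label{prop:N}
Let $\al,\be\in\ZZ^n$.
\begin{enumerate}
\item[{\bf a)}] $N_\al$ has degree at most $|\al|$.
\item[{\bf b)}] $N_\al(\wb\al)\ne0$.
\item[{\bf c)}] $N_\al(\wb\be)=0$ if $\be<\al$.
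\end{enumerate}
\end{proposition}

\begin{proof}
{\bf a)} There are at most $2|\al_i|$ integers $a\prec\al_i$. So every exponent
of $x_i$ in $N_\al$ lies between $-|\al_i|$ and $|\al_i|$.

{\bf b)} By Lemma \ref{lem:points} the linear factors take the values
$z_i(\al_i;\al)-z_i(a;\al)$ with $a\ne\al_i$. These are nonzero by
\eqref{eq:sep}.

{\bf c)} Let $h=h_i(\be_i)$ be the entry of the list of $\be$ at the first
place where the two lists differ. The entries before this place are common to
both lists, and all remaining entries of the list of $\al$ exceed $h$. Since a
height determines its position, it follows that
\[
\{j\mid h_j(\al_j)>h\}=\{j\mid h_j(\be_j)\ge h\}.
\]
This set contains $i$, so $\be_i\prec\al_i$, and $x_i-z_i(\be_i;\al)$ is a
factor of $N_\al$. Counting the elements of the set gives
$r_i(\be_i;\al)=r_i(\be_i;\be)$. Therefore
$z_i(\be_i;\al)=z_i(\be_i;\be)=\wb\be_i$, and this factor vanishes at $\wb\be$.
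\end{proof}

\begin{theorem}\label{th:nonsym}
For every $d\ge0$, the evaluation map $\FSP_{n,d}\to\CC^{\La_{n,d}}$,
$f\mapsto\bigl(f(\wb\be)\bigr)_{\be\in\La_{n,d}}$, is bijective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:N}, the $N_\al$ with $\al\in\La_{n,d}$ belong to
$\FSP_{n,d}$, and the matrix $\bigl(N_\al(\wb\be)\bigr)_{\al,\be\in\La_{n,d}}$
is triangular with nonzero diagonal. So the map is surjective, and both spaces
have dimension $\#\La_{n,d}$.
\end{proof}

Taking $d=|\al|$ gives the existence and uniqueness of $G_\al$ in Theorem
\ref{th:main}. The proof also shows that $\{N_\al\mid\al\in\La_{n,d}\}$ is a
basis of $\FSP_{n,d}$.

\begin{example}
Let $n=2$, $d=1$ and $\ep=(0.2,\,0.1)$. In increasing order the five indices
are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\al&\text{list}&\wb\al&N_\al(x)\\ \hline
(0,0)&0.1,\ 0.2&(\tau_1,\tau_2)&1\\
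(-1,0)&0.1,\ 0.8&(q^{-1}\tau_1^{-1},\tau_2)&x_1^{-1}(x_1-\tau_1)\\
(1,0)&0.1,\ 1.2&(q\tau_1,\tau_2)&x_1^{-1}(x_1-\tau_1)(x_1-q^{-1}\tau_1^{-1})\\
(0,-1)&0.2,\ 0.9&(\tau_2,q^{-1}\tau_1^{-1})&x_2^{-1}(x_2-\tau_2)\\
(0,1)&0.2,\ 1.1&(\tau_2,q\tau_1)&x_2^{-1}(x_2-\tau_2)(x_2-q^{-1}\tau_1^{-1})
\end{array}
\]
Each Newton product vanishes at the points in the rows above it.
\end{example}

\section{Symmetric interpolation theorem}\label{sec:4}

Existence and uniqueness of $I_\la^+$ are a special case of
\cite[Prop.~2.6]{O98b}. They also follow at once from Theorem \ref{th:nonsym},
as we now show. The final comparison of values is the one made in
\cite[Thm.~4.10]{DKS}.

\begin{theorem}\label{th:sym}
For $\la\in\La_n^+$ there is exactly one symmetric polynomial $I_\la^+$ of
total degree at most $|\la|$ that satisfies \eqref{eq:I}. It is given by
\eqref{eq:sum}.
\end{theorem}

\begin{proof}
Put $d:=|\la|$ and $\La_{n,d}^+:=\La_n^+\cap\La_{n,d}$. Let $V$ be the space of
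symmetric polynomials in $y$ of total degree at most $d$. Its basis of monomial
symmetric polynomials is indexed by $\La_{n,d}^+$. For $p\in V$, the Laurent
polynomial $\wh p(x):=p(x_1+x_1^{-1},\ldots,x_n+x_n^{-1})$ lies in $\FSP_{n,d}$
and is $W_n$-invariant. Hence
\begin{equation}\label{eq:inv}
\wh p(\wb\be)=p\bigl(\Upsilon^+(\be^+)\bigr)\qquad(\be\in\La_{n,d}).
\end{equation}
If $p$ vanishes at $\Upsilon^+(\mu)$ for all $\mu\in\La_{n,d}^+$, then
$\wh p=0$ by \eqref{eq:inv} and Theorem \ref{th:nonsym}, so $p=0$. Evaluation
at these points is thus an injective map $V\to\CC^{\La_{n,d}^+}$, and by
dimension it is bijective. This gives the existence and uniqueness of
$I_\la^+$.

Both sides of \eqref{eq:sum} lie in $\FSP_{n,d}$. By \eqref{eq:inv} and the
definition of the $G_\al$, both take the value $\de_{\la,\be^+}$ at $\wb\be$
for every $\be\in\La_{n,d}$. They are equal by Theorem \ref{th:nonsym}.
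\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{The interpolation determinant}\label{sec:5}

Now let $\Omega\colon[1,n]\times\ZZ\to\CC^*$ be an arbitrary function. Keep
Definitions \ref{def:z} and \ref{def:N}, and take $\wb\al_i:=z_i(\al_i;\al)$ as
the definition of the interpolation points. Parts a) and c) of Proposition
\ref{prop:N} remain true, since their proofs use no property of $\Omega$.

\begin{proposition}\label{prop:det}
For every $d\ge0$,
\begin{equation}\label{eq:det}
\det\bigl(\wb\be^{\,\al}\bigr)_{\al,\be\in\La_{n,d}}
=\prod_{\al\in\La_{n,d}}\Biggl(\wb\al^{\,\al}\prod_{i=1}^n\prod_{a\prec\al_i}
\biggl(1-\Bigl(\frac{z_i(a;\al)}{\wb\al_i}\Bigr)^{\sgn(\al_i)}\biggr)\Biggr).
\end{equation}
\end{proposition}

\begin{proof}
The set $\{a\mid a\preceq b\}$ is the integer interval from $-b$ to $b$ if
$b\ge0$, and from $b$ to $-b-1$ if $b<0$. It follows that
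\[
\wt N_\al(x):=x^\al\prod_{i=1}^n\prod_{a\prec\al_i}
\Bigl(1-\bigl(z_i(a;\al)/x_i\bigr)^{\sgn(\al_i)}\Bigr)
\]
is a constant multiple of $N_\al$. It also follows that $\wt N_\al-x^\al$ is a
combination of monomials $x^\ga$ with $\ga\ne\al$ and $\ga_i\preceq\al_i$ for
all $i$. So the $\wt N_\al$ with $\al\in\La_{n,d}$ arise from the monomial
basis of $\FSP_{n,d}$ by a unitriangular change of basis, and the determinant
equals $\det\bigl(\wt N_\al(\wb\be)\bigr)$. By Proposition \ref{prop:N}c) this
is $\prod_\al\wt N_\al(\wb\al)$.
\end{proof}

We obtain a nonsymmetric Laurent analog of Okounkov's criterion for a grid to
be non-degenerate \cite[Prop.~2.3]{O98b}.

\begin{corollary}\label{cor:grid}
The evaluation map of Theorem \ref{th:nonsym} is bijective for all $d\ge0$ if
and only if
\begin{equation}\label{eq:nondeg}
\Omega(k,a)\ne\Omega(l,b)\qquad\text{whenever $k\ge l$ and $a\prec b$.}
\end{equation}
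\end{corollary}

\begin{proof}
If $a\prec\al_i$, then $r_i(a;\al)\ge r_i(\al_i;\al)$. So \eqref{eq:nondeg}
makes every factor in \eqref{eq:det} nonzero.

Conversely, suppose that $\Omega(k,a)=\Omega(l,b)$ with $k\ge l$ and
$a\prec b$. Choose $i$ such that exactly $k-1$ indices $j$ satisfy
$h_j(a)>h_i(a)$. Put $\al_j:=|b|+1$ for $l-1$ of these indices, put
$\al_i:=b$, and let all other entries of $\al$ be $a$. Then $r_i(a;\al)=k$ and
$r_i(b;\al)=l$. Hence $z_i(a;\al)=\wb\al_i$, and \eqref{eq:det} vanishes for
$d\ge|\al|$.
\end{proof}

\begin{remark}
In \cite[Remark~3.2]{DKS} a second parameter domain is mentioned, namely
$0<|q|<1$ and $0<|\tau_1|<\cdots<|\tau_n|<1$. There
$\Omega(k,a)=q^a\tau_k^{\sgn(a)}$ satisfies \eqref{eq:nondeg}, because the two
sides have different absolute values. The proofs of Lemma \ref{lem:points} and
Theorem \ref{th:sym} apply unchanged, so Theorem \ref{th:main} holds on that
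domain as well.
\end{remark}

\end{document}
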